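\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb{C}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp bounds for the distance between normal matrices]
{Sharp Schatten-norm upper bounds for the distance between two normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle, for all Schatten norms, the problem going back to Mirsky of bounding the distance between two normal matrices from above in terms of their eigenvalues. The optimal constant relative to the maximal matching distance is $1$ for $1\le p\le2$ and $2^{1/2-1/p}$ for $2\le p\le\infty$, and we describe all cases of equality for $2<p<\infty$. This was known for $p=2$ by Hoffman and Wielandt [\emph{Duke Math. J.}, 20 (1953), pp.~37--39], for $p=\infty$ by Omladi\v{c} and \v{S}emrl [\emph{Proc. Amer. Math. Soc.}, 110 (1990), pp.~591--596], and for a Hermitian and a skew-Hermitian matrix by Ando and Bhatia. The proof combines doubly substochastic matrices, assignment duality and the Golden--Thompson inequality. We also bound the eigenvalues of the difference with constant one, and extend the Omladi\v{c}--\v{S}emrl inequality to all $Q$-norms, Ky Fan norms and Orlicz norms.
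\end{abstract}

\subjclass[2020]{15A42, 15A45, 15A60, 47A30}
\keywords{Normal matrices, Schatten norms, matching distance, doubly substochastic matrices, Golden--Thompson inequality}
\maketitle

\section{Introduction}

For $X\in\C^{n\times n}$, write $s_1(X)\ge\cdots\ge s_n(X)$ for the singular values and $\|X\|_p=(\sum_l s_l(X)^p)^{1/p}$ for the Schatten $p$-norm. Thus $\|\cdot\|_1$ is the trace norm, $\|\cdot\|_2=\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_\infty$ is the spectral norm. The Hadamard product is denoted by $X\circ Y$, and the symmetric group by $S_n$.

Throughout, $A,B\in\C^{n\times n}$ are normal, with eigenvalues $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$. For $\pi\in S_n$, put
\[
\Delta_\pi:=\diag(a_1-b_{\pi(1)},\ldots,a_n-b_{\pi(n)}),
\qquad
D_p(A,B):=\max_{\pi\in S_n}\|\Delta_\pi\|_p .
\]
If $A$ and $B$ are Hermitian, then every unitarily invariant norm satisfies
\begin{equation}\label{herm}
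\min_{\pi\in S_n}\|\Delta_\pi\|\le\|A-B\|\le\max_{\pi\in S_n}\|\Delta_\pi\| ;
\end{equation}
see \cite[Chapters III and IV]{Bha97}. Finding the correct form of these two inequalities for normal matrices is a basic problem of eigenvalue perturbation theory. It is usually traced to Mirsky \cite{Mir60}; see \cite{OS90} and \cite[Chapter VI]{Bha97}. For the Frobenius norm, the answer was already given in \cite{HW53}.

\begin{thm}[Hoffman--Wielandt]\label{HW}
Let $A,B\in\C^{n\times n}$ be normal. Then \eqref{herm} holds for $\|\cdot\|_F$.
\end{thm}

For the spectral norm, both halves of \eqref{herm} fail. Holbrook \cite{Hol92} disproved the left one, which Bhatia, Davis and McIntosh \cite{BDM83} had proved up to a universal constant. This paper concerns the right one. Let
\begin{equation}\label{ex}
A_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
B_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
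Their eigenvalues $\pm1$ and $\pm\mathrm{i}$ are the vertices of a square, and
\[
\|A_0-B_0\|_p=2,\qquad D_p(A_0,B_0)=2^{1/2+1/p}.
\]
So the right half of \eqref{herm} fails for every $p>2$. Omladi\v{c} and \v{S}emrl \cite{OS90} showed that this example is the worst one for the spectral norm.

\begin{thm}[Omladi\v{c}--\v{S}emrl]\label{OS}
Let $A,B\in\C^{n\times n}$ be normal. Then
\[
\|A-B\|_\infty\le\sqrt2\,D_\infty(A,B).
\]
\end{thm}

Extensions to commuting tuples and to arbitrary operators, again in the operator norm, are given in \cite{BES98,CL06}. For the other Schatten norms, Ando and Bhatia \cite{AB87} found the sharp constants when the two spectra lie on the coordinate axes. Put
\[
c_p:=\begin{cases}1,&1\le p\le2,\\ 2^{1/2-1/p},&2\le p\le\infty.\end{cases}
\]

\begin{thm}[Ando--Bhatia]\label{AB}
Let $A$ be Hermitian and $B$ skew-Hermitian. Then $\|A-B\|_p\le c_pD_p(A,B)$ for $1\le p\le\infty$.
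\end{thm}

Theorem~\ref{AB} rests on the relation $|a_i-b_j|^2=|a_i|^2+|b_j|^2$, which identifies the maximizing permutation. For general normal matrices that permutation depends on $p$ and has no such description. Applying \eqref{herm} to real and imaginary parts gives the constant $2$. We know of no earlier determination of the optimal constant for any $p$ other than $2$ and $\infty$.

Our main result determines it for every $p$.

\begin{thm}\label{main}
Let $A,B\in\C^{n\times n}$ be normal and $1\le p\le\infty$. Then
\begin{equation}\label{mainineq}
\|A-B\|_p\le c_p\,D_p(A,B).
\end{equation}
The constant is optimal for every $n\ge2$. If $1\le p\le2$, the bound is attained for every pair of eigenvalue lists; that is,
\[
\max_{U\ \mathrm{unitary}}\|A-UBU^*\|_p=D_p(A,B).
\]
\end{thm}

For $2<p<\infty$, every extremal pair is assembled from copies of \eqref{ex}.

\begin{thm}\label{equality}
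Let $2<p<\infty$. Equality holds in \eqref{mainineq} if and only if, after a simultaneous unitary similarity,
\[
A=\bigoplus_{k=1}^r(z_kI_2+w_kA_0)\oplus C,\qquad
B=\bigoplus_{k=1}^r(z_kI_2+w_kB_0)\oplus C,
\]
where $0\le r\le n/2$, $z_k,w_k\in\C$, $C$ is diagonal, and matching the eigenvalues block by block is optimal, that is, $D_p(A,B)^p=2^{1+p/2}\sum_k|w_k|^p$.
\end{thm}

Our starting point is the method that Xu and Zhang \cite{XZ25} used for Frobenius-norm perturbation bounds of polar factors, which descends from \cite{HW53}. One writes a squared Frobenius norm as an affine function of a doubly substochastic matrix and optimizes over subpermutation matrices. We apply this to the compression of $A-B$ to the span of its first $k$ left and right singular vectors. Different $k$ lead to different subpermutations. The new step is to pass to the dual of the assignment problem and use the Golden--Thompson inequality, so that a single positive semidefinite matrix controls all $k$.

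Theorem~\ref{main} also bounds generalized commutators.

\begin{cor}
Let $A,B\in\C^{n\times n}$ be normal, $X\in\C^{n\times n}$ and $1\le p\le\infty$. Then
\[
\|AX-XB\|_p\le c_p\,\|X\|_\infty D_p(A,B).
\]
\end{cor}

\begin{proof}
A square contraction is the average of two unitary matrices, and $\|AU-UB\|_p=\|A-UBU^*\|_p$ for unitary $U$.
\end{proof}

The factor $c_p$ disappears when singular values are replaced by eigenvalues.

\begin{thm}\label{eig}
Let $A,B\in\C^{n\times n}$ be normal, and let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $A-B$. Then
\[
\|\diag(\lambda_1,\ldots,\lambda_n)\|_p\le D_p(A,B),\qquad 1\le p\le\infty.
\]
In particular, \eqref{mainineq} holds with constant $1$ if $A-B$ is normal.
\end{thm}

We next give two refinements of Theorem~\ref{OS}. A \emph{greedy matching} is formed by pairing an $a_i$ and a $b_j$ at the largest distance, deleting both, and repeating. Let $\gamma_1\ge\cdots\ge\gamma_n$ be the distances it produces, with ties broken arbitrarily.

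\begin{thm}\label{greedy}
Let $A,B\in\C^{n\times n}$ be normal and $1\le k\le n$. Then
\[
\sum_{l=1}^k s_l(A-B)^2
\le\max_{\pi\in S_n}\sum_{l=1}^{\min\{2k,n\}}s_l(\Delta_\pi)^2
\le2\sum_{l=1}^k\gamma_l^2 .
\]
\end{thm}

\begin{rem}
Since $\gamma_1=D_\infty(A,B)$, the case $k=1$ already sharpens Theorem~\ref{OS}. In the opposite direction, Tang \cite{Tan26} recently used compressions to bound $\min_\pi\|\Delta_\pi\|_\infty^2$ by a partial sum of the numbers $s_l(A-B)^2$.
\end{rem}

\begin{thm}\label{convex}
Let $A,B\in\C^{n\times n}$ be normal, and let $\varphi\colon[0,\infty)\to[0,\infty)$ be convex and nondecreasing. Then
\[
\sum_{l=1}^n\varphi\Bigl(\frac{s_l(A-B)}{\sqrt2}\Bigr)
\le\max_{\pi\in S_n}\sum_{i=1}^n\varphi\bigl(|a_i-b_{\pi(i)}|\bigr).
\]
\end{thm}

A \emph{$Q$-norm} has the form $\|X\|=N(X^*X)^{1/2}$ with $N$ a unitarily invariant norm. The \emph{Ky Fan $(p,k)$-norm} is $(\sum_{l\le k}s_l(X)^p)^{1/p}$, where $1\le p<\infty$. An \emph{Orlicz norm} is $\inf\{t>0:\sum_l\varphi(s_l(X)/t)\le1\}$, where $\varphi\not\equiv0$ is as in Theorem~\ref{convex} and $\varphi(0)=0$.

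\begin{cor}\label{norms}
Let $A,B\in\C^{n\times n}$ be normal. Then
\begin{equation}\label{root2}
\|A-B\|\le\sqrt2\,\max_{\pi\in S_n}\|\Delta_\pi\|
\end{equation}
for every $Q$-norm, every Ky Fan $(p,k)$-norm and every Orlicz norm. The constant is optimal for each Ky Fan $(p,k)$-norm with $2k\le n$.
\end{cor}

\begin{rem}
We do not prove \eqref{root2} for all unitarily invariant norms. Fan dominance does not apply, because the maximizing permutation depends on $k$. The best constant valid for all such norms lies in $[\sqrt2,2]$.
\end{rem}

\noindent\textbf{Organization of this paper.} Section~\ref{s2} collects the tools, including the key Lemma~\ref{key}. Section~\ref{s3} derives the results stated above from them.

\section{Basic Lemmas}\label{s2}

A nonnegative square matrix is \emph{doubly substochastic} if no row sum or column sum exceeds $1$. It is a \emph{subpermutation matrix} if, in addition, its entries are $0$ or $1$. The following form of Birkhoff's theorem is due to Mendelsohn and Dulmage \cite{MD58}.

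\begin{lem}\label{sub}
An $n\times n$ doubly substochastic matrix $X$ whose entries sum to an integer $m$ is a convex combination of subpermutation matrices with exactly $m$ ones.
\end{lem}

\begin{proof}
For $m=n$ this is Birkhoff's theorem. Let $m<n$, and let $r_i$ and $r_j'$ be the row and column sums of $X$. Then
\[
\begin{pmatrix}X&Y\\Z&0\end{pmatrix},\qquad
Y_{ik}=\frac{1-r_i}{n-m},\quad Z_{kj}=\frac{1-r_j'}{n-m}\quad(1\le k\le n-m),
\]
is doubly stochastic. Each permutation matrix in a Birkhoff decomposition of it vanishes on the zero block. It therefore has $n-m$ ones in the position of $Y$ and $m$ ones in the position of $X$.
\end{proof}

The dual statement is Egerv\'ary's theorem; see \cite[Chapter 17]{Sch03}.

\begin{lem}\label{dual}
Let $w_{ij}\ge0$ for $1\le i,j\le n$. There are numbers $f_i\ge0$ and $g_j\ge0$ such that
\[
w_{ij}\le f_i+g_j\quad\text{for all }i,j,\qquad
\sum_if_i+\sum_jg_j=\max_{\pi\in S_n}\sum_iw_{i\pi(i)} .
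\]
\end{lem}

We need the following standard fact on weak majorization together with its case of equality.

\begin{lem}\label{maj}
Let $\alpha_1\ge\cdots\ge\alpha_n\ge0$ and $\beta_1,\ldots,\beta_n\ge0$ satisfy $\sum_{l\le k}\alpha_l\le\sum_{l\le k}\beta_l$ for all $k$. If $q>1$, then $\sum_l\alpha_l^q\le\sum_l\beta_l^q$, with equality only if $\alpha_l=\beta_l$ for all $l$.
\end{lem}

\begin{proof}
We have $\beta_l^q-\alpha_l^q\ge q\alpha_l^{q-1}(\beta_l-\alpha_l)$, strictly unless $\alpha_l=\beta_l$. Summation by parts shows that the right-hand sides have a nonnegative sum.
\end{proof}

The next lemma covers the range $1\le p\le2$.

\begin{lem}\label{schur}
Let $U\in\C^{n\times n}$ be unitary, $K=(k_{ij})\in\C^{n\times n}$ and $1\le p\le2$. Then
\[
\|U\circ K\|_p^p\le\max_{\pi\in S_n}\sum_i|k_{i\pi(i)}|^p .
\]
\end{lem}

\begin{proof}
The squared moduli of the entries of $U$ form a doubly stochastic matrix, so the case $p=2$ follows from Lemma~\ref{sub}.

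Let $p=1$. Apply Lemma~\ref{dual} to $w_{ij}=|k_{ij}|$, and write $k_{ij}=(f_i+g_j)\omega_{ij}$ with $|\omega_{ij}|\le1$. Every row and column of $Z=U\circ(\omega_{ij})$ has Euclidean length at most $1$. With $e_1,\ldots,e_n$ the standard basis,
\[
U\circ K=\sum_if_i\,e_i(e_i^*Z)+\sum_jg_j\,(Ze_j)e_j^* .
\]
Hence $\|U\circ K\|_1\le\sum_if_i+\sum_jg_j$, as required.

Let $1<p<2$. We may assume that the maximum in the statement equals $1$. Let $K(z)$ have the entries $k_{ij}|k_{ij}|^{pz-1}$, read as $0$ when $k_{ij}=0$. By the two cases above,
\[
\|U\circ K(z)\|_1\le1\quad(\Re z=1),\qquad
\|U\circ K(z)\|_2\le1\quad(\Re z=\tfrac12).
\]
Take a singular value decomposition $U\circ K=\sum_l\sigma_l\eta_l\xi_l^*$ with all $\sigma_l>0$, and put
\[
N=\sum_l\sigma_l^p,\qquad
\Phi(z)=\sum_l\sigma_l^{p(1-z)}\,\eta_l^*\bigl(U\circ K(z)\bigr)\xi_l .
\]
The function $\Phi$ is entire, and bounded on the strip $\frac12\le\Re z\le1$. It satisfies $|\Phi|\le1$ on $\Re z=1$, and $|\Phi|\le N^{1/2}$ on $\Re z=\frac12$ by the Cauchy--Schwarz inequality. The three-lines theorem gives $N=\Phi(1/p)\le\max\{1,N^{1/2}\}$, so $N\le1$.
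\end{proof}

From now on, fix orthonormal bases $(u_i)$ and $(v_j)$ of $\C^n$ with
\[
A=\sum_ia_iu_iu_i^*,\qquad B=\sum_jb_jv_jv_j^*,
\]
and write $E=A-B$ and $d_{ij}=|a_i-b_j|$.

\begin{lem}\label{comp}
Let $P$ be an orthogonal projection of rank $m$, and put $x_{ij}=|u_i^*Pv_j|^2$. Then $(x_{ij})$ is doubly substochastic, its entries sum to $m$, and
\begin{equation}\label{ident}
R(P):=\|PEP\|_F^2+\|(I-P)AP\|_F^2+\|PB(I-P)\|_F^2=\sum_{i,j}x_{ij}d_{ij}^2 .
\end{equation}
\end{lem}

\begin{proof}
The row sums are $\|Pu_i\|^2$, the column sums are $\|Pv_j\|^2$, and the total is $\|P\|_F^2=m$. Since $u_i^*(AP-PB)v_j=(a_i-b_j)u_i^*Pv_j$, the right-hand side of \eqref{ident} equals $\|AP-PB\|_F^2$. Finally,
\[
AP-PB=PEP+(I-P)AP-PB(I-P),
\]
and the three terms are orthogonal in the Frobenius inner product.
\end{proof}

For the main lemma we use two classical inequalities. The Golden--Thompson inequality \cite[Section IX.3]{Bha97} states that
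\begin{equation}\label{GT}
\tr e^{S+T}\le\tr(e^Se^T)\qquad\text{for Hermitian } S,T.
\end{equation}
The operator concavity of the logarithm \cite[Chapter V]{Bha97} gives Davis's inequality \cite{Dav57}
\begin{equation}\label{davis}
W^*(\log X)W\le\log(W^*XW)\qquad\text{for } X>0,\ W^*W=I.
\end{equation}

\begin{lem}\label{key}
Let $2<p<\infty$. There are numbers $h_1\ge\cdots\ge h_n\ge0$ with $\sum_lh_l=D_p(A,B)^p$ such that, for every $1\le m\le n$ and every orthogonal projection $P$ of rank $m$,
\[
R(P)\le\sum_{l=1}^mh_l^{2/p}.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{dual} to $w_{ij}=d_{ij}^p$, and put
\[
F=\sum_if_iu_iu_i^*,\qquad G=\sum_jg_jv_jv_j^*,\qquad H=F+G.
\]
Then $H\ge0$ and $\tr H=D_p(A,B)^p$. Let $h_1\ge\cdots\ge h_n$ be the eigenvalues of $H$.

Write $P=WW^*$ with $W\in\C^{n\times m}$ and $W^*W=I$, and let $x_{ij}$ be as in Lemma~\ref{comp}. For $t>0$, the matrices $X=W^*e^{-tF}W$ and $Y=W^*e^{-tG}W$ are positive definite. We have
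\begin{align*}
\sum_{i,j}x_{ij}e^{-t(f_i+g_j)}
&=\tr\bigl(e^{-tF}Pe^{-tG}P\bigr)=\tr(XY)\\
&\ge\tr\exp(\log X+\log Y)\\
&\ge\tr\exp(-tW^*HW)\ \ge\ \sum_{l=1}^me^{-th_l}.
\end{align*}
The first inequality is \eqref{GT}. The second follows from \eqref{davis} and the monotonicity of $\tr\exp$. The third holds because the $l$th largest eigenvalue of $W^*HW$ is at most $h_l$. Since $\sum_{i,j}x_{ij}=m$, it follows that
\[
\sum_{i,j}x_{ij}\bigl(1-e^{-t(f_i+g_j)}\bigr)\le\sum_{l=1}^m\bigl(1-e^{-th_l}\bigr).
\]
Let $\theta=2/p\in(0,1)$. Integrating by means of
\[
y^\theta=\frac{\theta}{\Gamma(1-\theta)}\int_0^\infty(1-e^{-ty})\,\frac{dt}{t^{1+\theta}},\qquad y\ge0,
\]
we obtain $\sum_{i,j}x_{ij}(f_i+g_j)^\theta\le\sum_{l\le m}h_l^\theta$. As $d_{ij}^2\le(f_i+g_j)^\theta$, the assertion follows from \eqref{ident}.
\end{proof}

The last lemma is needed only for Theorem~\ref{convex}. It is a weighted version of the choice of a common center that underlies Theorem~\ref{OS}. A closely related statement for maximum-sum matchings was proved by P\'erez-Lantero and Seara \cite{PS24}.

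\begin{lem}\label{center}
Let $r_i,\rho_j$ be real numbers with $d_{ij}\le r_i+\rho_j$ for all $i,j$. Then there is $z\in\C$ such that
\[
|a_i-z|+|b_j-z|\le\sqrt2\,(r_i+\rho_j)\qquad\text{for all }i,j.
\]
\end{lem}

\begin{proof}
Let $z$ minimize the continuous, coercive function
\[
\Psi(z)=\max_i\bigl(|a_i-z|-\sqrt2\,r_i\bigr)+\max_j\bigl(|b_j-z|-\sqrt2\,\rho_j\bigr),
\]
and let $\mathcal I$ and $\mathcal J$ be the sets of indices attaining the two maxima. We must show that $\Psi(z)\le0$. Identify $\C$ with the Euclidean plane.

Suppose that $\langle a_i-z,b_j-z\rangle>0$ for all $i\in\mathcal I$ and $j\in\mathcal J$. Let $\mathcal U$ be the convex hull of the unit vectors $(a_i-z)/|a_i-z|$, $i\in\mathcal I$, and define $\mathcal V$ from the $b_j$, $j\in\mathcal J$, in the same way. Each point of $\mathcal U$ has a positive inner product with each point of $\mathcal V$, so $0\notin\mathcal U+\mathcal V$. Hence some vector $e$ has a positive inner product with all of $\mathcal U+\mathcal V$. A small step from $z$ in the direction $e$ decreases $|a_i-z|+|b_j-z|$ for every $(i,j)\in\mathcal I\times\mathcal J$. It therefore decreases $\Psi$, a contradiction.

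Thus $\langle a_i-z,b_j-z\rangle\le0$ for some $(i,j)\in\mathcal I\times\mathcal J$. For this pair, $|a_i-z|^2+|b_j-z|^2\le d_{ij}^2$. Therefore
\[
\Psi(z)\le\sqrt2\,(d_{ij}-r_i-\rho_j)\le0.\qedhere
\]
\end{proof}

\section{Proofs of Main Results}\label{s3}

Write $s_l=s_l(E)$, and choose orthonormal bases $(\xi_l)$ and $(\eta_l)$ of $\C^n$ with $E\xi_l=s_l\eta_l$. Let $P_k$ be the orthogonal projection onto
\[
V_k=\operatorname{span}\{\xi_1,\eta_1,\ldots,\xi_k,\eta_k\},\qquad V_0=\{0\}.
\]
Then $\dim V_k\le\min\{2k,n\}$, and $P_kEP_k\xi_l=s_l\eta_l$ for $l\le k$. Consequently,
\begin{equation}\label{partial}
\sum_{l=1}^ks_l^2\le\|P_kEP_k\|_F^2\le R(P_k),\qquad1\le k\le n.
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}.}
Let $1\le p\le2$. Since $u_i^*Ev_j=(a_i-b_j)u_i^*v_j$, the matrix $E$ has the same singular values as $U\circ K$, where $U=(u_i^*v_j)$ is unitary and $K=(a_i-b_j)$. Lemma~\ref{schur} gives \eqref{mainineq}. Equality holds when $v_{\pi(i)}=u_i$ for a maximizing permutation $\pi$.

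Let $2<p<\infty$. Take $h_l$ from Lemma~\ref{key}, set $h_l=0$ for $l>n$, and put
\[
t_l=h_{2l-1}^{2/p}+h_{2l}^{2/p},\qquad1\le l\le n.
\]
By \eqref{partial} and Lemma~\ref{key},
\begin{equation}\label{chain}
\sum_{l=1}^ks_l^2\le\|P_kEP_k\|_F^2\le R(P_k)\le\sum_{l=1}^kt_l,\qquad1\le k\le n.
\end{equation}
Lemma~\ref{maj} with $q=p/2$, and the inequality $(x+y)^q\le2^{q-1}(x^q+y^q)$, now give
\begin{equation}\label{final}
\|E\|_p^p\le\sum_{l=1}^nt_l^{p/2}\le2^{p/2-1}\sum_{l=1}^nh_l=2^{p/2-1}D_p(A,B)^p.
\end{equation}
This is \eqref{mainineq}. The case $p=\infty$ follows by letting $p\to\infty$.

For sharpness when $p\ge2$, take $A=A_0\oplus0$ and $B=B_0\oplus0$ of order $n$. Here $d_{ij}^2=|a_i|^2+|b_j|^2\le2$ and $\sum_id_{i\pi(i)}^2=4$ for every $\pi$. Hence $D_p(A,B)\le2^{1/2+1/p}$, while $\|A-B\|_p=2$.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{equality}.}
For a pair of the stated form,
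\[
\|E\|_p^p=2^p\sum_k|w_k|^p=2^{p/2-1}D_p(A,B)^p,
\]
so equality holds.

Conversely, assume equality in \eqref{mainineq}. Then \eqref{final} and Lemma~\ref{maj} give $s_l^2=t_l$ for all $l$, so \eqref{chain} consists of equalities. By \eqref{ident},
\[
(I-P_k)AP_k=0,\qquad P_kB(I-P_k)=0.
\]
Thus $V_k$ is invariant under $A$ and $B^*$. An invariant subspace of a normal matrix is reducing, so $V_k$ reduces both $A$ and $B$. The spaces $V_k\ominus V_{k-1}$ have dimension at most $2$, and $V_n=\C^n$. Hence $(A,B)$ is an orthogonal direct sum of normal pairs $(A_k,B_k)$ of order at most $2$. Matching within the blocks and applying Theorem~\ref{main} to each block, we get
\[
D_p(A,B)^p\ge\sum_kD_p(A_k,B_k)^p\ge c_p^{-p}\sum_k\|A_k-B_k\|_p^p=D_p(A,B)^p.
\]
So the block matching is optimal and each block is extremal. It remains to identify an extremal pair $(A,B)$ of order at most $2$.

If $A$ and $B$ commute, then $\|E\|_p\le D_p(A,B)$. Since $c_p>1$, this forces $D_p(A,B)=0$, and $A=B$ is scalar. These blocks make up $C$.

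Otherwise the order is $2$, $a_1\ne a_2$, $b_1\ne b_2$, and $\tau=|u_1^*v_1|^2$ lies in $(0,1)$. Then
\[
\|E\|_p^2\le\|E\|_F^2=\tau(d_{11}^2+d_{22}^2)+(1-\tau)(d_{12}^2+d_{21}^2)\le2^{1-2/p}D_p(A,B)^2 .
\]
Equality in the first step means that $E$ has rank one. Equality in the last step means that all four $d_{ij}$ equal $2^{-1/p}D_p(A,B)$. So the segments $[a_1,a_2]$ and $[b_1,b_2]$ are perpendicular and have a common midpoint $z$.

Choose $|\omega|=1$ so that $\overline\omega(A-zI)$ is Hermitian and $\overline\omega(B-zI)$ is skew-Hermitian. Their difference $\overline\omega E$ has rank one and trace zero. It is therefore unitarily similar to $\rho(A_0-B_0)$ for some $\rho>0$. Comparing Hermitian and skew-Hermitian parts in that basis gives $A=zI+\omega\rho A_0$ and $B=zI+\omega\rho B_0$.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{eig}.}
For $1\le p\le2$, combine Theorem~\ref{main} with Weyl's inequality $\sum_l|\lambda_l|^p\le\|E\|_p^p$ \cite[Section II.3]{Bha97}.

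Let $2<p<\infty$. Choose an orthonormal basis in which $E$ is upper triangular and its diagonal entries satisfy $|\lambda_1|\ge\cdots\ge|\lambda_n|$. If $P$ projects onto the first $m$ basis vectors, Lemma~\ref{key} gives
\[
\sum_{l=1}^m|\lambda_l|^2\le\|PEP\|_F^2\le\sum_{l=1}^mh_l^{2/p}.
\]
By Lemma~\ref{maj}, $\sum_l|\lambda_l|^p\le\sum_lh_l=D_p(A,B)^p$. The case $p=\infty$ follows by taking the limit.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{greedy}.}
By Lemmas~\ref{sub} and~\ref{comp}, $R(P_k)$ is at most the sum of $d_{ij}^2$ over the ones of some subpermutation matrix with $\dim V_k$ ones. Extend this matrix to a permutation matrix. The first inequality then follows from \eqref{partial}.

For the second, fix $\pi$ and $l$ with $2l-1\le n$, and consider the $2l-1$ pairs of $\pi$ with the largest distances. The first $l-1$ greedy pairs share a row index or a column index with at most $2l-2$ of them. So one of them is still available at step $l$ of the greedy procedure, and $s_{2l-1}(\Delta_\pi)\le\gamma_l$. Then also $s_{2l}(\Delta_\pi)\le\gamma_l$ when $2l\le n$. Squaring and summing completes the proof.\qed

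\medskip
\noindent\textbf{Proof of Theorem~\ref{convex}.}
Apply Lemma~\ref{dual} to $w_{ij}=\varphi(d_{ij})$. The matrices with entries
\[
\alpha_{il}=\tfrac12\bigl(|u_i^*\xi_l|^2+|u_i^*\eta_l|^2\bigr),\qquad
\beta_{jl}=\tfrac12\bigl(|v_j^*\xi_l|^2+|v_j^*\eta_l|^2\bigr)
\]
are doubly stochastic. It is therefore enough to prove that, for each $l$,
\begin{equation}\label{one}
\varphi(t_0)\le\sum_i\alpha_{il}f_i+\sum_j\beta_{jl}g_j,\qquad t_0:=s_l/\sqrt2,
\end{equation}
since summing \eqref{one} over $l$ gives the theorem.

Choose $\kappa\ge0$ with $\varphi(t)\ge\varphi(t_0)+\kappa(t-t_0)$ for all $t\ge0$. If $\kappa=0$, then $\varphi(t_0)\le f_i+g_j$ for all $i,j$, and \eqref{one} follows by averaging. If $\kappa>0$, then $d_{ij}\le r_i+\rho_j$ with
\[
r_i=t_0+\frac{f_i-\varphi(t_0)}{\kappa},\qquad\rho_j=\frac{g_j}{\kappa}.
\]
Take $z$ from Lemma~\ref{center}. Since $|\eta_l^*u_i|\,|u_i^*\xi_l|\le\alpha_{il}$ and $|\eta_l^*v_j|\,|v_j^*\xi_l|\le\beta_{jl}$,
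\begin{align*}
\sqrt2\,t_0&=\eta_l^*(A-zI)\xi_l-\eta_l^*(B-zI)\xi_l
\le\sum_{i,j}\alpha_{il}\beta_{jl}\bigl(|a_i-z|+|b_j-z|\bigr)\\
&\le\sqrt2\,t_0+\frac{\sqrt2}{\kappa}\Bigl(\sum_i\alpha_{il}f_i+\sum_j\beta_{jl}g_j-\varphi(t_0)\Bigr).
\end{align*}
This proves \eqref{one}.\qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{norms}.}
For $Q$-norms, Theorem~\ref{greedy} and Fan's dominance theorem \cite[Section IV.2]{Bha97} give $N(E^*E)\le2N(\Delta_\pi^*\Delta_\pi)$, where $\pi$ is a greedy matching. For Orlicz norms, apply Theorem~\ref{convex} to $A/t$ and $B/t$ for every $t>\max_\pi\|\Delta_\pi\|$.

For the Ky Fan $(p,k)$-norm, put $M_0=0$ and
\[
M_m=\max_{\pi\in S_n}\sum_{l=1}^ms_l(\Delta_\pi)^p,\qquad1\le m\le n.
\]
By Lemma~\ref{sub}, $M_m$ is the maximum of $\sum_{i,j}x_{ij}d_{ij}^p$ over all doubly substochastic matrices whose entries sum to $m$. Hence the sequence $(M_m)$ is concave, and it is clearly nondecreasing. With $\mu=M_k-M_{k-1}\ge0$, we get $M_m-m\mu\le M_k-k\mu$ for all $m$. Theorem~\ref{convex} for $\varphi(t)=\max\{t^p-\mu,0\}$ now yields
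\[
\sum_{l=1}^k\Bigl(\frac{s_l}{\sqrt2}\Bigr)^p-k\mu
\le\max_{\pi\in S_n}\sum_i\varphi(d_{i\pi(i)})
\le\max_{0\le m\le n}(M_m-m\mu)=M_k-k\mu,
\]
which is \eqref{root2}.

Finally, let $2k\le n$, and take the direct sum of $k$ copies of $(A_0,B_0)$ and a zero pair of order $n-2k$. Then $s_1=\cdots=s_k=2$ and all $d_{ij}\le\sqrt2$, so equality holds in \eqref{root2}.\qed

\end{document}
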